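\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\pspace}{\textsf{PSPACE}}
\newcommand{\expspace}{\textsf{EXPSPACE}}
\newcommand{\Aut}{\mathcal{A}}
\newcommand{\Const}{\mathcal{C}}
\newcommand{\curr}{\mathit{curr}}

\title{Deciding Sequence Theories\\ by Cutting at Descents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Deciding Sequence Theories by Cutting at Descents}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Je\.z, Lin, Markgraf and R\"ummer proved that sequence equations with
parametric automata constraints are decidable over every decidable element
theory. The problem is in \expspace{} if that theory is in \pspace, and in
\pspace{} if, in addition, the automata distinguish only polynomially many
types of elements. Most of the difficulty lies in the polynomial-space
algorithm for word equations with regular constraints, which their proof
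imports. We give a short proof of the whole theorem, this part included,
that imports only Savitch's theorem. It replaces the pair compression and
block compression of the recompression method by one rule: order the
letters, cut at the descents, and name the pieces. Either an order or its
reverse keeps the equations short.
\end{abstract}

\section{Introduction}

A sequence is a string whose letters come from a possibly infinite domain,
such as the integers. Sequence constraints combine equations between
concatenations with conditions on the elements, written in an \emph{element
theory} $T$. The role of regular languages is played by \emph{parametric
automata}, whose transitions carry $T$-formulas over the current element and
some global unknowns.

The main theorem of Je\.z, Lin, Markgraf and
R\"ummer~\cite[Theorem~1]{JLMR} decides such constraints and bounds the
space needed. Its proof has two layers. First, four lemmas reduce the
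problem to word equations with regular constraints over an exponentially
large alphabet. Then the algorithm of Diekert, Je\.z and
Plandowski~\cite{DJP} is run with oracle access to this alphabet. Word
equations are a special case of the theorem, so every proof must solve them
or cite a solution. This second layer is where a simplification matters
most.

\paragraph{Word equations.}
Makanin~\cite{Makanin} proved that word equations are decidable, and
Schulz~\cite{Schulz} added regular constraints. The \pspace{} bound is due
to Plandowski~\cite{Plandowski}; see~\cite{DGH} for regular constraints. The
simplest earlier proofs that we know use Je\.z's
\emph{recompression}~\cite{Jez16,Jez20}, which has two operations. One
compresses pairs $ab$ of distinct letters, and the other compresses maximal
blocks $a^\ell$. Each has its own procedure for moving letters out of
variables and its own correctness proof. A further counting or probabilistic
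argument selects compressions that keep the equation short. The extension to
regular constraints and involution in~\cite{DJP} works with equations of
quadratic length, and proves termination by a weight that tracks what each
new letter stands for.

\paragraph{Contributions.}
We prove the theorem at full strength (Theorem~\ref{thm:main} below) without
citing any result on word equations. There are three simplifications.
\begin{enumerate}
\item \emph{One compression.} We order the letters of the equations and
compress maximal non-decreasing factors. This treats pairs and blocks
together, and there is no need to classify them as crossing or non-crossing.
\item \emph{No selection strategy.} Any order, or else its reverse, keeps
the number of letters at most $6n$, where $n$ is the input size. The value
of every variable gets shorter in every step, so termination needs neither
weights nor minimal solutions.
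\item \emph{One reduction lemma.} We turn constants into constrained
variables, after which every morphism preserves the equations. Solutions
then pass directly between sequences and strings. We need no localization of
parameters, no finite subdomain and no alphabet oracle.
\end{enumerate}

The remaining ingredients are borrowed. Types and
formula~\eqref{eq:types} are from~\cite{JLMR}. Searching a graph of short
equations, with transition matrices as labels, follows
\cite{Plandowski,DGH}. From~\cite{Jez16} we take the plan of moving the ends
of variables into the equation before naming factors, and the treatment of
exponents as unknowns whose binary digits are guessed. Parsing by an order
on letters is known in text compression, where one cuts at local
minima~\cite{GCIS,CEKNP}. To our knowledge, the new point is that cutting at
descents suffices, on its own, to solve word equations
(Lemma~\ref{lem:complete}).

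\paragraph{Organization.}
Section~\ref{sec:example} shows one compression step, and
Section~\ref{sec:models} defines the constraints. The whole proof is in
Section~\ref{sec:proof}. Section~\ref{sec:conclusion} concludes.

\section{Motivating Example}
\label{sec:example}

For $j,k\geq 1$, the equation $XabY=YbaX$ has the solution
\[
X\mapsto b^k,\qquad Y\mapsto b^k\,(ab^{k+1})^j\,ab^k .
\]
Let $a<b$, and cut strings at each descent, that is, in the middle of each
$ba$. The value of $X$ is a single piece. The value of $Y$ has first piece
$b^k$ and last piece $ab^k$, and only these two can merge with their
surroundings in the equation. We therefore substitute $b^k$ for $X$ and
$b^kY'ab^k$ for $Y$, and name the pieces that appear:
\[
\underbrace{b^k}_{c_1}\,\underbrace{ab^{k+1}}_{c_2}\;Y'\;
\underbrace{ab^k}_{c_3}
\;=\;
\underbrace{b^k}_{c_1}\;Y'\;\underbrace{ab^{k+1}}_{c_2}\,
\underbrace{ab^k}_{c_3}.
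\]
The new equation $c_1c_2Y'c_3=c_1Y'c_2c_3$ has the shorter solution
$Y'\mapsto c_2^{\,j}$. Pieces may be very long, but a non-decreasing string
is a product of few powers of letters. Checking such a step thus comes down
to linear equations between exponents.

\section{Models}
\label{sec:models}

We use the constraint language of~\cite{JLMR}. Fix a structure with universe
$D$, and let $T$ be its quantifier-free theory, with equality. By the
complexity of $T$ we mean that of its satisfiability problem. An input
mentions sequence variables, a finite set $\Const$ of uninterpreted
constants (including all parameters), and concrete elements of $D$, which
may also be used in $T$-formulas. An assignment consists of a map
$\pi:\Const\to D$ and a value $\mu(X)\in D^*$ for each sequence variable
$X$. A \emph{sequence constraint} is a conjunction of constraints of the
following three kinds, and we ask whether some assignment satisfies it.

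\paragraph{Equational constraints.}
These have the form $U=V$, where $U$ and $V$ are concatenations of
variables, uninterpreted constants and concrete elements. Both sides must
evaluate to the same sequence.

\paragraph{Element constraints.}
These are $T$-formulas over $\Const$, which must hold under~$\pi$.

\paragraph{Regular constraints.}
A parametric automaton $\Aut$ is a nondeterministic finite automaton whose
transitions carry \emph{guards}, which are $T$-formulas
$\varphi(\curr,\Const)$. Under $\pi$, a transition can read $d\in D$ if
$\varphi(d,\pi(\Const))$ holds. The constraint $\Aut(X)$ requires that
$\Aut$ accept $\mu(X)$ under $\pi$.

\paragraph{Normal form.}
Let $\Aut_\varphi$ be the two-state automaton with a single transition,
guarded by $\varphi$, from its initial to its final state. Replace each
element constraint $\varphi$ by $\Aut_\varphi(X)$ for a fresh $X$. In the
equations, replace each constant $c$, concrete or uninterpreted, by a fresh
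variable $X_c$, and add $\Aut_{\curr=c}(X_c)$. Finally, add $X=X$ for every
variable. This takes polynomial time and preserves satisfiability. So we
assume that the input consists of regular constraints and a list $E_0$ of
equations \emph{without constants}, in which all variables occur.

\section{Deciding Equational and Regular Constraints}
\label{sec:proof}

We first solve word equations whose symbols carry Boolean matrices, and then
reduce sequence constraints to them. Our algorithms are nondeterministic,
and we use Savitch's theorem~\cite{Savitch}:
$\mathsf{NSPACE}(s)\subseteq\mathsf{DSPACE}(s^2)$ for every
space-constructible $s$ that is at least logarithmic.

\subsubsection*{Prelude: Labelled word equations}

Let $S$ be a set of Boolean $m\times m$ matrices, and $\langle S\rangle$ the
monoid that it generates. We work with two kinds of symbols, \emph{letters}
and \emph{variables}. Each symbol $s$ has a \emph{label}
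$\rho(s)\in\langle S\rangle$, and each element of $\langle S\rangle$ labels
a countably infinite set of symbols of each kind. The label of a word is the
product of the labels of its symbols. A \emph{string} is a word without
variables. A \emph{substitution} is a morphism on words that preserves
labels; when we define one, the symbols not mentioned are fixed.

A \emph{system} $E$ is a finite list of equations between words, and maps on
words act on it side by side. It is \emph{trivial} if the two sides of each
equation are the same string. A \emph{solution} of $E$ is a substitution
$\sigma$ that fixes all letters and makes $\sigma(E)$ trivial.

Fix $n\geq 1$. A system is \emph{small} if
\begin{itemize}
\item its sides and its occurrences of variables together number at most
$n$, and
\item it has at most $6n$ occurrences of letters.
\end{itemize}
A string is \emph{simple} if it has the form $a_1^{e_1}\cdots a_k^{e_k}$,
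with $0\leq k\leq 6n$, letters $a_i$ and arbitrary exponents $e_i\geq 1$.

\begin{definition}[Step]
For small systems $E,E'$, write $E\to E'$ if $\delta(E)=h(E')$ for
substitutions $\delta$ and $h$ of the following form:
\begin{itemize}
\item $\delta$ maps each variable of $E$ to a word $u$ or $uX'v$, where
$u,v$ are simple strings and $X'$ is a variable;
\item $h$ maps each letter of $E'$ to a simple string.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:sound}
If $E\to E'$ and $E'$ has a solution, then so does $E$.
\end{lemma}

\begin{proof}
Let $\sigma'$ solve $E'$, and put $g(Y)=h(\sigma'(Y))$ for each variable $Y$
of $E'$. The substitutions $g\circ h$ and $h\circ\sigma'$ agree on the
letters and variables of $E'$. Hence $g(\delta(E))=g(h(E'))=h(\sigma'(E'))$
is trivial, and $g\circ\delta$ solves $E$.
\qed
\end{proof}

The next lemma is the core of the proof.

\begin{lemma}\label{lem:complete}
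If a small system $E$ has a solution $\sigma$, then finitely many steps lead
from $E$ to a trivial system.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of letters in $E$. Given a linear order on $\Sigma$,
a \emph{descent} is an occurrence in $E$ of two adjacent letters $ab$ with
$a>b$. There are at most $6n$ occurrences of two adjacent letters, and none
is a descent for both an order and its reverse. So we can fix an order with
at most $3n$ descents.

Cut every string between any two adjacent letters $a,b$, unless
$a,b\in\Sigma$ and $a\leq b$. Call the resulting nonempty factors
\emph{pieces}. A piece is a single letter or a non-decreasing string over
$\Sigma$, so it is simple. Give each possible piece $p$ its own name, a
letter with label $\rho(p)$. For a word $W$, obtain $[W]$ by cutting its
maximal variable-free factors and replacing each piece by its name.

\smallskip\noindent\emph{The new system.}
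Let $X$ be a variable of $E$. If $\sigma(X)$ has at most one piece, put
$\delta(X)=\sigma(X)$. Otherwise write $\sigma(X)=uwv$, where $u$ is the
first piece and $v$ the last. Take a fresh variable $X'$ with label
$\rho(w)$, and put
\[
\delta(X)=uX'v,\qquad \sigma'(X')=[w].
\]
Let $E'=[\delta(E)]$, and let $h$ map each letter of $E'$ to the piece that
it names. Then $\delta$, $h$ and $\sigma'$ preserve labels, and
$h(E')=\delta(E)$.

\smallskip\noindent\emph{It is solved by $\sigma'$.}
For a side $U$ of $E$, write
\[
\delta(U)=s_0X_1's_1\cdots X_k's_k,\qquad
\sigma(U)=s_0w_1s_1\cdots w_ks_k,
\]
where the $s_i$ are strings and $w_i$ is the middle part of $\sigma(X_i)$. A
cut depends only on the two letters next to it. So the cuts after $u$ and
before $v$ in $\sigma(X)=uwv$ are also present in each copy of $\sigma(X)$
inside $\sigma(U)$. Thus $\sigma(U)$ is cut at both ends of each $w_i$
(the ends coincide if $w_i$ is empty), and
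\[
[\sigma(U)]=[s_0][w_1][s_1]\cdots[w_k][s_k]=\sigma'([\delta(U)]).
\]
Hence $\sigma'(E')=[\sigma(E)]$, which is trivial.

\smallskip\noindent\emph{It is small.}
The numbers of sides and of variable occurrences have not grown. The letter
occurrences of $E'$ correspond to the pieces in $\delta(E)$, which we count
by where they start. In passing from $E$ to $\delta(E)$ we insert at most
$2n$ strings, none with a cut inside, so at most $2n$ pieces start at
inserted letters. Any other piece starts at a letter inherited from $E$. In
$E$, this letter either begins a side or follows a variable (at most $n$
cases together), or it is the second letter of a descent (at most $3n$
cases). The total is at most $6n$.

\smallskip
So $E\to E'$, and $|\sigma'(X')|\leq|w|<|\sigma(X)|$ for each variable $X'$
of $E'$. Repeating the construction therefore leads to a solvable system
without variables, and such a system is trivial.
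\qed
\end{proof}

It remains to check steps in small space. We store a symbol as its kind, its
label and a serial number. Renaming the symbols of a system, keeping kinds
and labels, affects neither its solvability nor the steps to and from it. A
step involves $O(n^2)$ symbols, so serial numbers of that magnitude suffice.
To guess a label in $\langle S\rangle$, we guess factors from $S$ one at a
time and keep only their product.

\begin{lemma}\label{lem:check}
The relation $E\to E'$ can be verified nondeterministically in space
polynomial in $n$, $m$ and $|S|$.
\end{lemma}

\begin{proof}
Guess $\delta$ and $h$, except for the exponents in their at most $8n$
simple strings. Write each power in these strings as $a_i^{1+x_i}$, with its
own unknown $x_i\in\mathbb N$. Guess its label $B_i$, and check that with
these labels $\delta$ and $h$ are label-preserving.

In $\delta(E)$ and $h(E')$, merge adjacent powers of the same letter by
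adding their exponents, reading a letter inherited from $E$ as a first
power. All exponents are positive. So the two systems are equal exactly when
corresponding sides list the same symbols in the same order, which we check,
and corresponding exponents agree. What is left is to find a vector $x$ over
$\mathbb N$ with
\begin{equation}\label{eq:exponents}
Kx=r,\qquad P_iQ_i^{x_i}=B_i\quad\text{for all }i,
\end{equation}
where $Kx=r$ lists the equalities of exponents and $P_i=Q_i=\rho(a_i)$.
Before merging, $\delta(E)$ and $h(E')$ contain $O(n^2)$ powers. Hence there
are $O(n^2)$ unknowns and equations, and some $\beta=O(n^2)$ bounds every
$|r_j|$ and every $\sum_i|K_{ji}|$.

If $x=0$ solves~\eqref{eq:exponents}, accept. Otherwise guess the $0/1$
vector $z$ of parities of $x$. Substituting $x=2x'+z$ gives conditions of
the same form on $x'$, with
\[
r:=(r-Kz)/2,\qquad P_i:=P_iQ_i^{z_i},\qquad Q_i:=Q_i^2 .
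\]
Reject if $r$ is not integral, and repeat otherwise. An accepting run spells
out the binary digits of a solution, and following the digits of any
solution leads to acceptance. The bounds $|r_j|\leq\beta$ are preserved and
the digits are not stored, so the space is polynomial.
\qed
\end{proof}

\begin{proposition}\label{prop:words}
Given $S$ and a system $E$, it can be decided in \pspace{} whether $E$ has a
solution.
\end{proposition}

\begin{proof}
Let $n$ be the size of the input, so that $E$ is small. While the current
system is not trivial, guess a small system, verify the step to it by
Lemma~\ref{lem:check}, and forget the old one. By Lemmas~\ref{lem:sound}
and~\ref{lem:complete}, some run reaches a trivial system exactly when $E$
has a solution. Savitch's theorem removes the nondeterminism.
\qed
\end{proof}

\subsubsection*{Reduction to labelled word equations}

Consider a sequence constraint in normal form, with equations $E_0$. Let
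$\Phi$ be the set of atoms in its guards. A \emph{type} $t$ is a truth
assignment to $\Phi$, and $t(\curr,\Const)$ denotes the corresponding
conjunction of literals. Under $\pi$, each $d\in D$ satisfies exactly one
type, which is then said to be \emph{realized}. The types in a set $\tau$
are all realized under a common $\pi$ exactly when the $T$-formula
\begin{equation}\label{eq:types}
\bigwedge_{t\in\tau}t(d_t,\Const)
\end{equation}
is satisfiable, where the $d_t$ are fresh unknowns.

Index matrices by the disjoint union of the state sets of all automata. Let
$M_t$ have a $1$ in position $(p,q)$ exactly when $t$ makes the guard of
some transition from $p$ to $q$ true, and put $S_\tau=\{M_t:t\in\tau\}$. Let
$\rho_\pi$ be the morphism on $D^*$ that sends each element of type $t$
under $\pi$ to $M_t$. Call a matrix \emph{accepting for} $\Aut$ if it has a
$1$ in some position $(p,q)$ with $p$ initial and $q$ final in $\Aut$. Then
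$\Aut$ accepts a sequence $s$ under $\pi$ exactly when $\rho_\pi(s)$ is
accepting for $\Aut$.

\begin{lemma}\label{lem:reduce}
The constraint is satisfiable if and only if there are a set $\tau$ of types
and labels $\rho(X)\in\langle S_\tau\rangle$ for the variables such that
\begin{enumerate}
\item[(a)] formula~\eqref{eq:types} is satisfiable;
\item[(b)] $\rho(X)$ is accepting for $\Aut$, for each regular constraint
$\Aut(X)$;
\item[(c)] $E_0$, as a labelled system over $S_\tau$, has a solution.
\end{enumerate}
For any satisfying assignment $(\pi,\mu)$, one can take for $\tau$ the types
realized under~$\pi$.
\end{lemma}

\begin{proof}
Since $E_0$ has no constants, applying one morphism to the values of all
variables preserves its equations. We use this once in each direction.

Let $(\pi,\mu)$ satisfy the constraint. Take the types realized under $\pi$
and the labels $\rho(X)=\rho_\pi(\mu(X))$. Then (a) and (b) hold. For (c),
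replace each element $d$ in the values $\mu(X)$ by a fixed letter with label
$\rho_\pi(d)$.

Conversely, (a) gives $\pi$ and elements $d_t$ with $\rho_\pi(d_t)=M_t$ for
$t\in\tau$. So $\langle S_\tau\rangle\subseteq\rho_\pi(D^*)$. In a solution
given by (c), replace each letter $a$ by a fixed sequence $s_a\in D^*$ with
$\rho_\pi(s_a)=\rho(a)$. The resulting values $\mu(X)$ satisfy $E_0$, and
$\rho_\pi(\mu(X))=\rho(X)$. By (b), they satisfy the regular constraints.
\qed
\end{proof}

\begin{theorem}[Je\.z, Lin, Markgraf and R\"ummer]\label{thm:main}
Satisfiability of sequence constraints is decidable whenever $T$ is
decidable. Moreover:
\begin{enumerate}
\item[(i)] It is in \expspace{} if $T$ is in \pspace.
\item[(ii)] It is in \pspace{} on any class of inputs for which a polynomial
bounds the number of types realized under each $\pi$, and
formula~\eqref{eq:types} can be checked in \pspace{} for sets $\tau$ within
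this bound.
\end{enumerate}
\end{theorem}

\begin{proof}
Guess $\tau$ and the labels, and test the conditions of
Lemma~\ref{lem:reduce}, using Proposition~\ref{prop:words} for (c). The
finitely many choices can be listed, which gives decidability. Formula
\eqref{eq:types} and the instance $(S_\tau,E_0)$ have size polynomial in
$|\tau|$ and the size of the input. Under the hypothesis of (i) or (ii), all
tests therefore take space polynomial in these two quantities. We always
have $|\tau|\leq 2^{|\Phi|}$, and in (ii) it suffices to guess $\tau$ of
polynomial size. Savitch's theorem gives both bounds.
\qed
\end{proof}

The types of~\cite{JLMR} also record equality with the concrete elements in
the equations. Ours do so through the guards $\curr=c$. Each such guard for
an uninterpreted $c$ adds at most one realized type, and element constraints
add none. So the polynomial bound in (ii) is the same hypothesis as
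in~\cite{JLMR}, and their corollary follows by the same count.

\begin{corollary}
Over linear real arithmetic, satisfiability of sequence constraints is in
\pspace.
\end{corollary}

\begin{proof}
For fixed $\pi$, each atom is constant or compares $\curr$ with one real
number. These numbers split the line into at most $2|\Phi|+1$ points and
open intervals, on each of which the type is constant. Formula
\eqref{eq:types} belongs to quantifier-free linear real arithmetic, whose
satisfiability problem is in \textsf{NP}.
\qed
\end{proof}

\begin{remark}
Decidability and (i) extend to Boolean combinations of constraints. Guess
which constraints hold. For a negated regular constraint, require in (b)
that the label is not accepting. As in~\cite{JLMR}, replace $U\neq V$ by one
of $U=VaZ$, $V=UaZ$ and $U=ZaY\wedge V=ZbY'\wedge a\neq b$, with fresh
variables $Y,Y',Z$ and fresh uninterpreted constants $a,b$.
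\end{remark}

\section{Conclusion and Future Work}
\label{sec:conclusion}

One compression rule, analysed by one count, gives decidability and both
space bounds for sequence constraints. For finite $D$, the same argument is
a proof that word equations with regular constraints are in \pspace. We have
not revisited the lower bounds of~\cite{JLMR} or its results on transducers,
register automata and lengths. Word equations with length constraints were
recently announced to be undecidable; see~\cite{MS} and the references
there.

A natural next question concerns free monoids with involution, and hence
free groups~\cite{DJP}. The cuts would then have to be compatible with
reversal, and we do not know an equally short treatment of that case.

\begin{thebibliography}{99}

\bibitem{CEKNP}
Christiansen, A.R., Ettienne, M.B., Kociumaka, T., Navarro, G., Prezza, N.:
Optimal-time dictionary-compressed indexes. arXiv:1811.12779 (2018)

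\bibitem{DGH}
Diekert, V., Guti\'errez, C., Hagenah, C.: The existential theory of
equations with rational constraints in free groups is PSPACE-complete.
Inf. Comput. \textbf{202}(2), 105--140 (2005)

\bibitem{DJP}
Diekert, V., Je\.z, A., Plandowski, W.: Finding all solutions of equations
in free groups and monoids with involution. Inf. Comput. \textbf{251},
263--286 (2016). arXiv:1405.5133

\bibitem{Jez16}
Je\.z, A.: Recompression: a simple and powerful technique for word
equations. J.~ACM \textbf{63}(1) (2016). arXiv:1203.3705

\bibitem{Jez20}
Je\.z, A.: Recompression: technique for word equations and compressed data.
In: LATA 2020. Springer (2020)

\bibitem{JLMR}
Je\.z, A., Lin, A.W., Markgraf, O., R\"ummer, P.: Decision procedures for
sequence theories (technical report). arXiv:2308.00175 (2023)

\bibitem{Makanin}
Makanin, G.S.: The problem of solvability of equations in a free semigroup.
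Mat. Sbornik \textbf{103}(2), 147--236 (1977)

\bibitem{MS}
Mansutti, A., Starchak, M.: Undecidability of word equations with length
constraints via a ternary Euclidean algorithm. arXiv:2612.41401

\bibitem{GCIS}
Nunes, D.S.N., Louza, F.A., Gog, S., Ayala-Rinc\'on, M., Navarro, G.: A
grammar compression algorithm based on induced suffix sorting.
arXiv:1711.03205 (2017)

\bibitem{Plandowski}
Plandowski, W.: Satisfiability of word equations with constants is in
PSPACE. J.~ACM \textbf{51}(3), 483--496 (2004)

\bibitem{Savitch}
Savitch, W.J.: Relationships between nondeterministic and deterministic tape
complexities. J. Comput. Syst. Sci. \textbf{4}(2), 177--192 (1970)

\bibitem{Schulz}
Schulz, K.U.: Makanin's algorithm for word equations: two improvements and a
generalization. In: IWWERT 1990. LNCS, vol.~572, pp. 85--150. Springer
(1992)

\end{thebibliography}

\end{document}
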